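\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spin damping and the crossover from $z=2$ to $z=1$ in cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin damping in a nearly antiferromagnetic Fermi liquid at arbitrary coupling, with all self-energy and vertex corrections included. The fermions have a linear dispersion near the hot spots and move in a quasi-static staggered field of fixed magnitude $\Delta$ and fluctuating direction. We prove that the dynamical part of the transverse polarization at Matsubara frequency $\Omega$ differs from that of the ordered spin-density-wave state by a relative amount of at most $4\kappa^2/\Omega^2$, where $\kappa$ is the rms rate at which a fermion sees the field turn. This holds for every coupling, momentum and distribution of the field. When the correlation length $\xi$ is the only length in the field, the damping probed by NMR then lies within constant factors of $\gamma_0(1+4\Delta^2\xi^2/v^2)^{-1/2}$, where $\gamma_0$ is its free-fermion value and $v$ is the Fermi velocity. This establishes, within the model, the crossover proposed by Chubukov, Pines and Stojkovi\'c. We find the exact coefficient of the $1/\xi$ law, and reduce it to quadratures for a large number of spin components. In that limit a fixed momentum cutoff gives instead, up to logarithms, $z\le 3/2$ at any coupling and $z=5/4$ at strong coupling. We also show that the rotationally averaged bubble used in Gaussian theories of the precursor state gives an NMR damping which grows with $\xi$.
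\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The low-frequency spin dynamics of underdoped cuprates changes character at a temperature $T_{cr}$ well above $T_c$. Above $T_{cr}$ the copper NMR ratio $T_1T/T_{2G}^2$ is constant, as expected for a dynamical exponent $z=2$. Between $T_{cr}$ and a lower temperature $T_*$ the constant ratio is $T_1T/T_{2G}$, which implies $z=1$ (Barzykin and Pines 1995, Curro et al 1997). Neutron scattering points the same way (Aeppli et al 1997). Since the spin fluctuations remain overdamped, their damping $\gamma$ must change from a constant to a quantity proportional to $1/\xi$ (Monthoux and Pines 1994).

Chubukov, Pines and Stojkovi\'c (1996), hereafter CPS, attributed this change to a precursor of a spin-density-wave (SDW) state in the nearly antiferromagnetic Fermi liquid model. They could evaluate $\gamma$ only at very weak and very strong coupling. Both the $1/\xi$ law and the behavior at intermediate coupling were left open.

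The closest subsequent result is due to Schmalian, Pines and Stojkovi\'c (1998, 1999), hereafter SPS. They extended the recursion of Sadovskii (1979) to a Gaussian quasi-static spin field, and found numerically that $\gamma$ falls roughly as $1/\xi$ once $\xi$ exceeds $v/\Delta$. The recursion is exact only in special cases (Tchernyshyov 1999, Kuchinskii and Sadovskii 1999), and it comes with no error estimate for the damping. Schmalian (1998) argued for the same law from the Adler principle (Schrieffer 1995) and used it as the input of a renormalization group analysis.

Other work has addressed neighboring questions. In the ordered state the transverse damping is known to be linear in momentum (Sachdev, Chubukov and Sokol 1995, Vekhter and Chubukov 2004, Bonetti and Metzner 2022). Recent studies of the thermal precursor concentrate on the fermionic spectral function (Sedrakyan and Chubukov 2010, Kokkinis and Chubukov 2025), or build the spin response from a mean-field ordered state (Forni et al 2025). The $z=1$ fixed point at $T=0$ found by Schlief, Lunts and Lee (2017) has a different origin, namely emergent nesting.

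In this paper we treat the damping in the precursor state without selecting diagrams. We will show that for a moment of fixed length the full polarization is given by a simple formula, with an error bound independent of the coupling. This yields the crossover, the coefficient of the $1/\xi$ law, and the conditions under which that law holds. Two of these conditions are not apparent in earlier treatments: the exponent depends on how the cutoff varies with $\xi$, and only the transverse damping is reduced.

We describe the model in Sec.~\ref{sec:model} and derive the main inequality in Sec.~\ref{sec:main}. Sections \ref{sec:cross} and \ref{sec:under} deal with the crossover and with the underdoped regime. The cutoff and amplitude fluctuations are considered in Secs.~\ref{sec:cutoff} and \ref{sec:ampl}, and Sec.~\ref{sec:sum} contains a summary.

\section{The Quasi-Static Spin-Fermion Model}
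\label{sec:model}

Fermions and localized spins interact through $g\,c^\dagger\boldsymbol\sigma c\cdot{\bf S}$. We treat the staggered field $g{\bf S}=\Delta\,{\bf n}({\bf r})$ as static. This is appropriate when the spin relaxation rate $\omega_{sf}$ is small compared with $T$ and $v/\xi$.

There are four pairs of hot spots connected by ${\bf Q}=(\pi,\pi)$. For one pair we choose axes in which the Fermi velocities are ${\bf v}_{1,2}=(\pm v_x,v_y)$, with $v_x,v_y>0$ and $v=|{\bf v}_j|$. We measure ${\bf q}$ from ${\bf Q}$ and set
\[
x=r_x/v_x,\quad t=r_y/v_y,\quad X=v_xq_x,\quad Y=v_yq_y .
\]
Then $\partial_{1,2}\equiv{\bf v}_{1,2}\cdot\nabla=\partial_t\pm\partial_x$ and $q_{1,2}\equiv{\bf v}_{1,2}\cdot{\bf q}=Y\pm X$. For a linear dispersion the Hamiltonian is
\begin{equation}
H=-i\partial_t+h(t),\qquad h(t)=-i\tau_z\partial_x+\Delta\tau_x\hat n,\qquad \hat n=\boldsymbol\sigma\cdot{\bf n}.
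\label{ham}
\end{equation}
The Pauli matrices $\tau$ act on the hot-spot index, and we write $P_{1,2}=(1\pm\tau_z)/2$. We allow ${\bf n}$ to have $N\ge3$ components (cf.\ Katanin, Kampf and Irkhin 2005). The $\sigma_a$ are anticommuting Hermitian matrices with unit square, and spin traces are normalized to ${\rm tr}\,1=1$.

Until Sec.~\ref{sec:ampl}, ${\bf n}$ is a smooth field drawn from any translation-invariant ensemble such that
\begin{equation}
{\bf n}^2=1,\qquad \langle(\partial_j{\bf n})^2\rangle\le\kappa^2
\label{ens}
\end{equation}
for each hot-spot velocity. The two dimensionless parameters are
\[
\lambda=\Delta\xi/v,\qquad \eta=\kappa\xi/v .
\]
An example is the structure factor $S(k)\propto(1+k^2\xi^2)^{-1}$ with a sharp cutoff at $k=\Lambda$, as in CPS. It gives $2\eta^2=\Lambda^2\xi^2/\ln(1+\Lambda^2\xi^2)-1$.

A moment of fixed length can only turn. We therefore define the polarization $\Pi({\bf q},\omega)$ through the response of the fermions to
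\begin{equation}
V=\Delta\tau_x\,\boldsymbol\sigma\cdot{\bf e}_\perp\,e^{i{\bf q}\cdot{\bf r}},\qquad {\bf e}_\perp={\bf e}-{\bf n}({\bf n}\cdot{\bf e}).
\label{V}
\end{equation}
The response is averaged over the ensemble, summed over the $N$ basis vectors ${\bf e}$, and divided by $N-1$. The damping $\gamma({\bf q})=\lim_{\omega\to0}{\rm Im}\,\Pi/\omega$ enters the susceptibility as
\begin{equation}
\chi^{-1}({\bf q},\omega)=\frac{1+q^2\xi^2}{\alpha\xi^2}-i\omega\gamma({\bf q}),
\label{chi}
\end{equation}
so that $\omega_{sf}=1/(\alpha\xi^2\gamma)$. For free fermions $\gamma$ is a constant $\gamma_0$, equal to $2g^2/(\pi v_xv_y)$ at $N=3$.

At $N=\infty$ the bubble is the whole damping. A single component of ${\bf n}$ is then of order $N^{-1/2}$, and its action is quadratic, with the bubble evaluated in the background of the other components. At $N=3$, Eq.~(\ref{chi}) omits nonlinear coupling between spin modes, as do CPS and SPS. Our results for $\gamma$ itself do not involve this approximation.

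Both fermions in Eq.~(\ref{ham}) move toward increasing $t$, along zigzag paths (Tchernyshyov 1999). The coordinate $t$ can therefore be treated as a time, a device familiar from the chiral metal (Chalker and Dohmen 1995, Balents, Fisher and Zirnbauer 1997). Let $U(t,t')$ be the unitary evolution generated by $h(t)$. The exact eigenstates of $H$ are $e^{iEt}U(t,0)\psi$, with $\psi(x)$ arbitrary. The matrix element of $V$ between states of energies $E$ and $E+\omega$ is proportional to
\begin{equation}
\int dt\,e^{-i\omega t}\langle\psi'|U(0,t)V(t)U(t,0)|\psi\rangle .
\label{me}
\end{equation}
It is independent of $E$, and contains $Y$ and $\omega$ only as $Y-\omega$. The difference of Fermi functions integrates to $\omega$. By the golden rule, this pair of hot spots contributes $\omega\gamma(X,Y-\omega)$ to ${\rm Im}\,\Pi$, with $\gamma\ge0$, at all $\omega$ and $T$.

The pair with opposite velocities has the Hamiltonian $-\tau_zH\tau_z$ and contributes $\omega\gamma(X,Y+\omega)$. Averaging the two and using the spectral representation, we obtain
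\begin{equation}
\Pi({\bf q},0)-\Pi({\bf q},i\Omega)=|\Omega|\,\gamma_{|\Omega|}({\bf q}),\qquad
\gamma_\epsilon(X,Y)\equiv\int\frac{dY'}{\pi}\frac{\epsilon\,\gamma(X,Y')}{\epsilon^2+(Y-Y')^2}.
\label{poisson}
\end{equation}
The other two pairs follow by a $90^\circ$ rotation, and the total damping is the mean over the two orientations. We display one orientation. Our inequalities are linear in $\gamma$ and hold for the mean as well.

We next express $\gamma_\epsilon$ as a norm. Consider operators whose kernels $F(x,x';t)$ are statistically homogeneous apart from a factor $e^{i{\bf q}\cdot{\bf r}}$. Their trace per unit length defines a scalar product,
\[
(F,F')=\frac1{N-1}\sum_{\bf e}\Big\langle\int dx'\,{\rm Tr}\,[F(x,x';t)]^\dagger F'(x,x';t)\Big\rangle ,
\]
where ${\rm Tr}$ includes the sum over the hot-spot index. The maps $F(t)\to U(t,t+s)F(t+s)U(t+s,t)$ form a unitary group. Its generator ${\cal D}F=\partial_tF+i[h,F]$ is anti-Hermitian, so that
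\begin{equation}
G_\pm=(\epsilon\pm{\cal D})^{-1}\quad\mbox{obey}\quad G_\pm^\dagger=G_\mp,\quad \|G_\pm\|\le1/\epsilon .
\label{G}
\end{equation}

By Eq.~(\ref{me}), $\gamma$ is proportional to the power spectrum of $U(0,t)V(t)U(t,0)$. Passing this signal through the filter $e^{-\epsilon s}$ multiplies the spectrum by a Lorentzian. With $F(t)=\int_0^\infty ds\,e^{-\epsilon s}U(t,t-s)V(t-s)U(t-s,t)$, we thus have
\begin{equation}
(\epsilon+{\cal D})F=V,\qquad \gamma_\epsilon=\gamma_0\,\frac{2\epsilon}{\Delta^2}\,\|F\|^2 .
\label{norm}
\end{equation}
The constant is fixed by free propagation, for which $\|F\|^2=\int(dp/2\pi)\,2\Delta^2/(\epsilon^2+4p^2)=\Delta^2/2\epsilon$. Equation (\ref{norm}) contains all self-energy and vertex corrections. By Eq.~(\ref{G}), any trial solution with $(\epsilon+{\cal D})B=V+R$ satisfies $\|F-B\|\le\|R\|/\epsilon$.

We will need the damping in the ordered state. For constant ${\bf n}$, $h$ is equivalent to $h_0=p\tau_z+\Delta\tau_x$, with eigenvalues $\pm E_p=\pm\sqrt{p^2+\Delta^2}$. The transverse vertex is equivalent to $\tau_y$. Let $p'=p+X$, and let $E,E'$ be the signed eigenvalues at $p,p'$. Then
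\[
\frac{\gamma^{SDW}}{\gamma_0}=\sum_{E,E'}\int dp\,\frac{EE'-pp'-\Delta^2}{2EE'}\,\delta(Y+E'-E).
\]
Put $s=Y^2-X^2$. The $\delta$ function has two roots if $s<0$ or $s>4\Delta^2$, and none otherwise. At a root $EE'-pp'=\Delta^2-s/2$, and the Jacobian is $\sqrt{s(s-4\Delta^2)}/(2|EE'|)$. Hence $\gamma^{SDW}=\gamma_0\,{\rm Re}\sqrt{s/(s-4\Delta^2)}$. Continuing to the upper half-plane of $Y$, we obtain
\begin{equation}
\gamma_\epsilon^{SDW}=\gamma_0\,{\rm Re}\left[\frac{(Y+i\epsilon)^2-X^2}{(Y+i\epsilon)^2-X^2-4\Delta^2}\right]^{1/2}.
\label{sdw}
\end{equation}

\section{Damping at Arbitrary Coupling}
\label{sec:main}

We now show that for every ensemble obeying Eq.~(\ref{ens}), and for all $\Delta$, ${\bf q}$ and $\epsilon>0$,
\begin{equation}
\left|\frac{\gamma_\epsilon({\bf q})}{\gamma_\epsilon^{SDW}({\bf q})}-1\right|\le\frac{4\kappa^2}{\epsilon^2}.
\label{main}
\end{equation}
By Eq.~(\ref{poisson}), this is a bound on the dynamical polarization at $|\Omega|=\epsilon$. It holds because the ordered-state solution, attached to the local direction of the moment, is a good trial function at every coupling.

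We first pass to a local spin frame, in the spirit of Shraiman and Siggia (1988), using the unitary matrix $P_1+P_2\hat n$. This gives
\begin{equation}
h=h_0+P_2A,\quad A=i(\partial_2\hat n)\hat n,\qquad
V=\Delta\tau_y\,\theta\,e^{i{\bf q}\cdot{\bf r}},\quad \theta=\tfrac i2[\boldsymbol\sigma\cdot{\bf e},\hat n].
\label{rot}
\end{equation}
Both $A$ and $\theta$ are Hermitian. The anticommutation rules and ${\bf n}\cdot\partial_j{\bf n}=0$ yield
\begin{equation}
{\rm tr}A=0,\quad A^2=(\partial_2{\bf n})^2,\quad
\sum_{\bf e}\theta^2=N-1,\quad \sum_{\bf e}(\partial_1\theta)^2=(N-1)(\partial_1{\bf n})^2 .
\label{alg}
\end{equation}

Let $F_\pm$ solve $(\epsilon\pm{\cal D}_0)F_\pm=\Delta\tau_ye^{i{\bf q}\cdot{\bf r}}$, where ${\cal D}_0$ is ${\cal D}$ at $A=0$. These operators are not random and carry no spin structure. They have the same norm, which corresponds to $\gamma_\epsilon^{SDW}$. For the trial functions $B_\pm=\theta F_\pm$ we find
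\begin{equation}
(\epsilon\pm{\cal D})B_\pm=V\pm R_\pm,\qquad
(R_\pm)_{ij}(x,x')=M_{ij}(x,x')\,(F_\pm)_{ij}(x,x').
\label{trial}
\end{equation}
Here $i,j$ label the hot spots, and
\[
M_{ij}=m_i(x)-i\delta_{j2}\,\theta(x)A(x'),\qquad m_1=\partial_1\theta,\qquad m_2=\partial_2\theta+iA\theta .
\]

The residuals $R_\pm$ have two properties. First, they are small. We have $m_2=-i\hat n\,\boldsymbol\sigma\cdot\partial_2{\bf e}_\perp$, so that $\sum_{\bf e}m_2^\dagger m_2=2(\partial_2{\bf n})^2\le(N-1)(\partial_2{\bf n})^2$. Together with Eq.~(\ref{alg}), this shows that each of the two terms in $M_{ij}$ has an rms value of at most $\kappa$. Since $F_\pm$ is not random,
\begin{equation}
\|R_\pm\|\le2\kappa\|F_+\| .
\label{small}
\end{equation}

Second, they are orthogonal to the trial functions. Because $\sum_{\bf e}\theta^2$ is a constant, $\sum_{\bf e}{\rm tr}\,\theta\partial_j\theta=0$. The remaining terms in $\sum_{\bf e}{\rm tr}\,\theta M_{ij}$ are proportional to ${\rm tr}A=0$. Therefore
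\begin{equation}
(B_+,R_+)=(B_-,R_+)=0 .
\label{orth}
\end{equation}

The exact solution is $F=B_+-G_+R_+$, whence
\[
\epsilon\|F\|^2=\epsilon\|B_+\|^2-{\rm Re}\,(2\epsilon G_-B_+,R_+)+\epsilon\|G_+R_+\|^2 .
\]
In the first term $\|B_+\|=\|F_+\|$. For the second, subtracting the two equations (\ref{trial}) gives
\[
2\epsilon G_-B_+=B_++B_-+G_-(R_++R_-).
\]
The third equals ${\rm Re}\,(R_+,G_+R_+)$, because ${\cal D}$ is anti-Hermitian. Using Eq.~(\ref{orth}), we arrive at the identity
\begin{equation}
\epsilon\|F\|^2=\epsilon\|F_+\|^2-{\rm Re}\,(R_-,G_+R_+).
\end{equation}
By Eqs.~(\ref{G}) and (\ref{small}), the last term is at most $4\kappa^2\|F_+\|^2/\epsilon$ in magnitude. This proves Eq.~(\ref{main}).

The order $\kappa^2/\epsilon^2$ cannot be improved. Consider, at $N=\infty$, a spiral ${\bf n}=(\cos{\bf k}\cdot{\bf r},\sin{\bf k}\cdot{\bf r},0,\dots)$, an analog of the toy model of Bartosch and Kopietz (2000). Let $k_j={\bf v}_j\cdot{\bf k}$, and write ${\bf k}\cdot{\bf r}=\phi_1+\phi_2$ with $\partial_2\phi_1=\partial_1\phi_2=0$. Multiplying the two fermion components by $e^{\pm i\phi_2}$ and $e^{\mp i\phi_1}$ makes the gap constant and leaves a phase $e^{\pm i(\phi_1-\phi_2)}$ in the vertex. The exact damping is thus the mean of $\gamma^{SDW}$ at the two points $(q_1\pm k_1,q_2\mp k_2)$. At $q=0$ and $\Delta\gg\epsilon\gg|k_j|$ this gives $\gamma_\epsilon/\gamma_\epsilon^{SDW}\simeq1+(k_1+k_2)^2/8\epsilon^2$.

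\section{From Overdoped to Underdoped Cuprates}
\label{sec:cross}

NMR probes the damping at real frequencies. Neglecting the variation of the form factors near ${\bf Q}$, we have $1/T_1T\propto\int d^2q\,\chi^2\gamma$ and $1/T_{2G}^2\propto\int d^2q\,\chi^2$, where $\chi$ is the static Lorentzian in Eq.~(\ref{chi}). The measured ratio is therefore
\begin{equation}
\frac{T_{2G}^2}{T_1T}\propto\bar\gamma\equiv\frac{\xi^2}{\pi}\int\frac{d^2q\;\gamma({\bf q})}{(1+q^2\xi^2)^2}.
\label{gbar}
\end{equation}
We take perpendicular velocities, $v_x=v_y$. Any other fixed ratio changes the weight in the variables $X,Y$ by bounded factors, and so affects only the constants. We will show that for all $\lambda$
\begin{equation}
\frac{1}{72\max(1,200\eta^2)}\le\frac{\bar\gamma}{\gamma_0}\sqrt{1+4\lambda^2}\le\pi(1+4\eta^2).
\label{nmr}
\end{equation}
We have not tried to optimize the constants.

Let $\mu=v/(\sqrt2\xi)$, and for each $X$ choose $\epsilon^2=X^2+\mu^2$. Then
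\[
\bar\gamma=\frac{\mu^2}{\pi}\int dX\,dY\,\frac{\gamma(X,Y)}{(\epsilon^2+Y^2)^2}.
\]
For any $m>1$,
\[
\frac1{(m^2-1)\epsilon^2}\left[\frac1{\epsilon^2+Y^2}-\frac1{m^2\epsilon^2+Y^2}\right]\le\frac1{(\epsilon^2+Y^2)^2}\le\frac1{\epsilon^2(\epsilon^2+Y^2)} .
\]
Since $\gamma\ge0$, it follows that
\begin{equation}
\frac{\mu^2}{m^2-1}\int\frac{dX}{\epsilon^3}\Big(\gamma_\epsilon-\frac{\gamma_{m\epsilon}}m\Big)\le\bar\gamma\le\mu^2\int\frac{dX}{\epsilon^3}\,\gamma_\epsilon .
\label{sand}
\end{equation}
Here $\gamma_\epsilon$ and $\gamma_{m\epsilon}$ are taken at $Y=0$, and both integrands are nonnegative. At $Y=0$, Eq.~(\ref{sdw}) reads $\gamma_\epsilon^{SDW}=\gamma_0f(X^2+\epsilon^2)$ with $f(s)=\sqrt{s/(s+4\Delta^2)}$. The function $f$ increases, $f/\sqrt s$ decreases, and $f(2\mu^2)=(1+4\lambda^2)^{-1/2}$.

For the upper bound we use $f(X^2+\epsilon^2)/\epsilon\le f(2\epsilon^2)/\epsilon\le f(2\mu^2)/\mu$. Equation (\ref{main}) then gives
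\[
\bar\gamma\le\gamma_0\mu f(2\mu^2)\int dX\Big(\frac1{\epsilon^2}+\frac{4\kappa^2}{\epsilon^4}\Big)=\pi\gamma_0f(2\mu^2)(1+4\eta^2).
\]

For the lower bound we set $m=2$ and keep only $|X|\ge X_0=\max(\mu,10\kappa)$. In this range $4\kappa^2/\epsilon^2\le1/25$ and $f(X^2+4\epsilon^2)\le\sqrt3f(X^2+\epsilon^2)$. By Eq.~(\ref{main}),
\[
\gamma_\epsilon-\tfrac12\gamma_{2\epsilon}\ge\Big(\frac{24}{25}-\frac{\sqrt3}2\,\frac{101}{100}\Big)\gamma_0f(X^2+\epsilon^2)\ge\frac{\gamma_0}{12}f(2\mu^2).
\]
As $\int_{|X|>X_0}dX/\epsilon^3\ge1/(2X_0^2)$, we obtain $\bar\gamma\ge\gamma_0f(2\mu^2)\mu^2/(72X_0^2)$. This completes the derivation of Eq.~(\ref{nmr}).

Suppose now that $\xi$ is the only length in the quasi-static field, so that $\eta$ is fixed. In overdoped materials, and in underdoped ones at high temperature, $\lambda\lesssim1$. The damping is then of order $\gamma_0$ and $\omega_{sf}\sim\xi^{-2}$. For $\lambda\gg1$, on the other hand,
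\begin{equation}
\bar\gamma\sim\gamma_0\frac{v}{\Delta\xi},\qquad \omega_{sf}\,\xi\sim\frac{\Delta}{\alpha\gamma_0v}.
\end{equation}
At fixed $\alpha$ and $\Delta$ this is $z=1$ behavior with overdamped fluctuations. The crossover occurs at $\xi(T_{cr})\sim v/\Delta$, the scale identified by SPS. Since $\xi$ grows on cooling, the $z=1$ regime lies below the $z=2$ regime, as observed.

\section{Underdoped Cuprates}
\label{sec:under}

We next find the coefficient of the $1/\xi$ law. In this section we assume that ${\bf n}$ has bounded derivatives up to third order.

It is convenient to write $F(x,x';t)=\int(dp/2\pi)\,e^{ip(x-x')}F({\bf r},p)$. Multiplication from the right by a function $M(x')$ then acts as
\begin{equation}
F\to FM-i\,\partial_pF\,\partial_xM+\dots
\label{taylor}
\end{equation}
By Taylor's theorem, stopping after $j$ terms leaves an error of norm at most $\|\partial_p^jF\|\sup|\partial_x^jM|$.

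We work in the frame (\ref{rot}) and put $\Theta=\theta e^{i{\bf q}\cdot{\bf r}}$. If we keep only the first term of Eq.~(\ref{taylor}), Eq.~(\ref{norm}) becomes
\[
i[h_0,F]+{\cal M}F=\Delta\tau_y\Theta,\qquad {\cal M}F=(\epsilon+P_1\partial_1+P_2\partial_2)F+i[P_2A,F].
\]
At large $\Delta$ the commutator with $h_0$ dominates. The leading solution is
\[
F^{(0)}=\Theta Z+\sum_\pm W_\pm\varphi_\pm,\qquad Z=\frac{\Delta(\Delta\tau_z-p\tau_x)}{2E_p^2},\qquad W_\pm=\frac12\Big(1\pm\frac{h_0}{E_p}\Big),
\]
since $i[h_0,Z]=\Delta\tau_y$. The spin matrices $\varphi_\pm({\bf r},p)$ are fixed by the conditions $W_\pm({\cal M}F^{(0)})W_\pm=0$.

In either band, let $a=(1\pm p/E_p)/2$ and $b=1-a$ be the weights of the two hot spots, so that $ab=\Delta^2/4E_p^2$. We have $WZW=0$ and $WP_1ZW=-WP_2ZW=-WZP_2W=abW$. With $D_1=\partial_1$ and $D_2=\partial_2+i[A,\,\cdot\,]$, the conditions read
\begin{equation}
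(\epsilon+aD_1+bD_2)\varphi=-ab\,(D_1-D_2)\Theta .
\label{transport}
\end{equation}
This equation describes a quasiparticle of the preformed SDW band. It moves in a straight line with velocity ${\bf u}=a{\bf v}_1+b{\bf v}_2$ while its spin precesses.

To bound the error, note that $\varphi$ is an integral along that line with weight $e^{-\epsilon s}$ and unitary transport. Derivatives with respect to ${\bf r}$ or $b$ bring only powers of $s$. At fixed $\epsilon$ and ${\bf q}$, therefore, $F^{(0)}$ and its first two spatial derivatives are $O(\Delta/E_p)$, and a $p$ derivative supplies a further factor $1/E_p$. In particular $\|F^{(0)}\|=O(\Delta^{1/2})$.

As ${\cal M}F^{(0)}$ is purely interband, we can solve $i[h_0,F^{(1)}]=-{\cal M}F^{(0)}$ with $F^{(1)}=O(\Delta/E_p^2)$. The residual of $F^{(0)}+F^{(1)}$ consists of ${\cal M}F^{(1)}$ and the remainder in Eq.~(\ref{taylor}). Both have norm $O(\Delta^{-1/2})$, and hence $\|F-F^{(0)}\|=O(\Delta^{-1/2})$.

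The two parts of $F^{(0)}$ are orthogonal. Using $\|\Theta Z\|^2=\Delta/4$ and $|dp/db|=\Delta/[4(ab)^{3/2}]$, we find
\begin{equation}
\frac{\Delta\gamma_\epsilon}{\gamma_0}=\frac\epsilon2+\frac{\epsilon}{2\pi}\int_0^1db\,\sqrt{ab}\;\big\|(\epsilon+aD_1+bD_2)^{-1}\Xi\big\|^2+O(\Delta^{-1}),
\label{strongeps}
\end{equation}
where $\Xi=(D_1-D_2)\Theta$. The norm now involves only the spin trace and the averages over ${\bf e}$ and ${\bf n}$. The first term gives the inertial contribution $\gamma_0\Omega^2/2\Delta$ to the polarization. The second is the transform (\ref{poisson}) of
\begin{equation}
\Phi({\bf q})=\frac12\int_0^1db\,\sqrt{ab}\;\big(\Xi,\ \delta(-iaD_1-ibD_2)\,\Xi\big).
\label{Phi}
\end{equation}
Thus $\gamma({\bf q})\to\gamma_0\Phi({\bf q})/\Delta$, with $\Delta\to\infty$ taken before $\epsilon\to0$.

The NMR damping needs no such prescription. The $Y$ integral in $\bar\gamma$ equals $-\pi\,\partial(\gamma_\epsilon/\epsilon)/\partial\epsilon^2$. The function $\gamma_\epsilon/\epsilon$ is convex in $\epsilon^2$, so the limit may be taken under the derivative. The $X$ integral is dominated by the upper bound of Sec.~\ref{sec:cross}. For a family of ensembles ${\bf n}_0({\bf r}/\xi)$, $\Phi$ is $v/\xi$ times a function of ${\bf q}\xi$, and $\bar\gamma/\gamma_0$ depends only on $\lambda$. We conclude that
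\begin{equation}
\lim_{\lambda\to\infty}\lambda\,\bar\gamma/\gamma_0=\xi\bar\Phi/v ,
\label{coef}
\end{equation}
where $\bar\Phi$ is the average (\ref{gbar}) of $\Phi$. The right-hand side is a pure number, finite and nonzero by Eq.~(\ref{nmr}).

At $N=\infty$ we can evaluate $\Phi$ for any even structure factor $S({\bf k})$ with a cutoff. Let $\langle\dots\rangle_S$ denote the normalized average over it. Traces of products of $\hat n$ depend only on the scalar products ${\bf n}({\bf r})\cdot{\bf n}({\bf r}')$. In the usual large-$N$ ensembles these do not fluctuate and equal $\langle e^{i{\bf k}\cdot({\bf r}-{\bf r}')}\rangle_S$. We may therefore represent ${\bf n}({\bf r})$ by the vector $e^{i{\bf k}\cdot{\bf r}}$ in the space of functions of ${\bf k}$ with weight $S$. A typical ${\bf e}$ is orthogonal to this space.

Both $\Theta$ and $\varphi$ then have the form $i(\boldsymbol\sigma\cdot{\bf e})(\boldsymbol\sigma\cdot{\bf f})$, with ${\bf f}={\bf n}e^{i{\bf q}\cdot{\bf r}}$ for $\Theta$. Evaluating the commutator with $A$ gives
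\[
D_2{\bf f}=\partial_2{\bf f}-2({\bf n}\cdot{\bf f})\,\partial_2{\bf n}+2(\partial_2{\bf n}\cdot{\bf f})\,{\bf n}.
\]
On writing ${\bf f}=e^{i({\bf q}+{\bf k})\cdot{\bf r}}f({\bf k})$, we obtain
\[
-iaD_1-ibD_2={\bf u}\cdot{\bf q}+L,\qquad L={\bf u}\cdot{\bf k}-|w\rangle\langle1|-|1\rangle\langle w|,\qquad w=2bk_2 ,
\]
and $\Xi=i(q_1-q_2+k_1+k_2)$. The operator $L$ is a rank-two perturbation of a multiplication operator, that is, a Friedrichs model.

Direct substitution shows that $-ia\Xi=({\bf u}\cdot{\bf q}+L)1+(w-w_q)/2b$, where $w_q=2bq_2$. The $\delta$ function in Eq.~(\ref{Phi}) annihilates the first term. We therefore need the resolvent of $L$ only between the vectors $1$ and $w$. Define
\[
g_j=\Big\langle\frac{w^j}{i0-{\bf u}\cdot({\bf q}+{\bf k})}\Big\rangle_S,\qquad d=g_0g_2-g_1^2 .
\]
The Dyson equation gives the required $2\times2$ matrix as
\[
\left[\begin{pmatrix}g_0&g_1\\g_1&g_2\end{pmatrix}^{-1}+\begin{pmatrix}0&1\\1&0\end{pmatrix}\right]^{-1}
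=\frac1{(1+g_1)^2-g_0g_2}\begin{pmatrix}g_0&g_1-d\\g_1-d&g_2\end{pmatrix},
\]
and we obtain
\begin{equation}
\Phi({\bf q})=-\frac1{8\pi}\int_0^1\frac{db}{(ab)^{3/2}}\;{\rm Im}\,\frac{w_q^2g_0-2w_q(g_1-d)+g_2}{(1+g_1)^2-g_0g_2}.
\label{closed}
\end{equation}
Two checks are available. For the ordered state, Eq.~(\ref{closed}) gives $\frac12{\rm Re}\sqrt{X^2-Y^2}$, in agreement with Eq.~(\ref{sdw}). For a spiral it gives $\Phi(0)=\frac12{\rm Re}\sqrt{k_1k_2}$, in agreement with the exact solution in Sec.~\ref{sec:main}.

The result is especially simple at the antiferromagnetic wave vector, $q=0$, when $S$ is isotropic. Let $\vartheta$ be the angle between ${\bf v}_1$ and ${\bf v}_2$. Averaging over the direction of ${\bf k}$ yields
\[
g_0=-\frac{i\langle k^{-1}\rangle_S}{u},\qquad 1+g_1=\frac{(a-b)v^2}{u^2},\qquad g_2=-\frac{i(2abv^2\sin\vartheta)^2\langle k\rangle_S}{u^3}.
\]
The damping then depends on just two moments of the spectrum:
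\begin{equation}
\gamma(q=0)=\gamma_0\frac{\langle k\rangle_S\sin^2\vartheta}{2\pi\Delta}\int_0^1\frac{u\sqrt{ab}\;db}{(a-b)^2+4\nu a^2b^2\sin^2\vartheta},\qquad \nu=\langle k\rangle_S\langle k^{-1}\rangle_S .
\end{equation}
For perpendicular velocities the substitution $b/a=\tan(\phi/2)$ reduces this to
\begin{equation}
\gamma(q=0)=\gamma_0\,\frac{v\langle k\rangle_S}{2\sqrt2\,\pi\Delta}\int_0^{\pi/2}\frac{\sqrt{\sin\phi}\;d\phi}{\cos^2\phi+\nu\sin^2\phi}.
\label{gQ}
\end{equation}

\section{The Role of the Cutoff}
\label{sec:cutoff}

We now apply these results to the Lorentzian spectrum with cutoff $\Lambda$, keeping $N=\infty$ and $v_x=v_y$. With $y=\Lambda\xi$ and $\ell=\frac12\ln(1+y^2)$,
\[
\langle k\rangle_S=\frac{y-\arctan y}{\ell\,\xi},\qquad \langle k^{-1}\rangle_S=\frac{\xi\arctan y}{\ell}.
\]
If $y$ is fixed, Eq.~(\ref{gQ}) is exactly proportional to $1/\xi$. A fixed $y$ is plausible between $T_*$ and $T_{cr}$. The thermal modes are those with $\omega_{sf}(1+k^2\xi^2)\lesssim\pi T$, and the NMR fits quoted by SPS give a nearly constant $\omega_{sf}/T$ in that range. This is a consistency argument, and we do not derive the cutoff.

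If instead $\Lambda$ is fixed, $\nu$ grows with $\xi$. The integral in Eq.~(\ref{gQ}) approaches $\pi\nu^{-3/4}/\sqrt2$, and
\begin{equation}
\gamma(q=0)\simeq\gamma_0\frac{v}{4\Delta}\,\ell^{1/2}\Lambda^{1/4}\Big(\frac2{\pi\xi}\Big)^{3/4}.
\label{fivefour}
\end{equation}
Up to a logarithm this corresponds to $z=5/4$. The Adler principle alone therefore does not imply $z=1$.

Equation (\ref{fivefour}) was obtained by taking $\Delta\to\infty$ first. We can also show that the damping vanishes at large $\xi$ for any fixed $\Delta$, however small. With $K=v\Lambda$ and $y\ge1$,
\begin{equation}
\bar\gamma\le C\gamma_0\,\ell\left[\frac{K(\Delta+K)}{\Delta^3}\,\frac v\xi\right]^{1/2},
\label{half}
\end{equation}
so that $z\le3/2$ up to a logarithm. Here and below $C$ denotes a numerical constant.

We return to the original spin frame. Let ${\bf n}_s$ be the part of ${\bf n}$ with $k<1/\xi$, normalized to unit length. Then $|\partial_j{\bf n}_s|\le v/\xi$, and $c_s={\bf n}\cdot{\bf n}_s$ obeys $c_s^2=\ln2/2\ell$. Take $Y=0$ and $\epsilon^2=X^2+\mu^2\le K^2$. Put $\Sigma=\boldsymbol\sigma\cdot{\bf e}\,e^{i{\bf q}\cdot{\bf r}}$ and $\zeta=p_0^2/(p^2+p_0^2)$, where $p_0^2=\Delta K(\Delta+K)/\epsilon$. Note that $p_0^2\ge\Delta(\Delta+K)$. Our trial function is $B=B_0+B_1+B_2$, with
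\[
B_0=\frac{i\zeta}{2c_s}\Sigma\hat n_s,\qquad B_1=\frac{\Delta(1-\zeta)}{2p}\tau_y\Sigma,\qquad B_2=\frac{\Delta}{2p}(\partial_pB_0)\,\tau_y\,\partial_x\hat n .
\]
All three are smooth at $p=0$. The anticommutation rules give
\[
i\Delta[\tau_x\hat n,B_0]=\zeta V,\qquad ip[\tau_z,B_1]=(1-\zeta)V,\qquad [\tau_x\hat n,B_1]=0 .
\]
The second term of Eq.~(\ref{taylor}) adds $-\Delta(\partial_pB_0)\tau_x\partial_x\hat n$ to ${\cal D}B_0$, and this is cancelled by $ip[\tau_z,B_2]$.

The residual has two kinds of terms. The first is $(\epsilon+P_1\partial_1+P_2\partial_2)(B_0+B_1)$, which involves only slow fields and has norm at most $C\epsilon p_0^{1/2}/c_s$. The second consists of the Taylor remainders for $B_0$ and $B_1$ and the rest of $(\epsilon+{\cal D})B_2$. As $|\partial_x^j{\bf n}|\le K^j$, these have norm at most $C\Delta K(\Delta+K)p_0^{-3/2}/c_s$, which is the same by our choice of $p_0$.

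Since also $\|B\|\le Cp_0^{1/2}/c_s$, we have $\|F\|^2\le Cp_0/c_s^2$, or
\[
\gamma_\epsilon\le C\gamma_0\ell\,[\epsilon K(\Delta+K)/\Delta^3]^{1/2}.
\]
For $\epsilon>K$, Eq.~(\ref{main}) gives $\gamma_\epsilon\le C\gamma_0\epsilon/\Delta$. Inserting both estimates in Eq.~(\ref{sand}) proves Eq.~(\ref{half}).

\section{Amplitude Fluctuations}
\label{sec:ampl}

Gaussian theories of the precursor state use the bubble averaged over all spin directions. This amounts to replacing ${\bf e}_\perp$ by ${\bf e}$ in Eq.~(\ref{V}), and $N-1$ by $N$. We call the resulting damping $\gamma^{av}$.

Consider any family ${\bf n}_0({\bf r}/\xi)$ with finite $N$, $\langle{\bf n}^2\rangle=1$ and finite $\eta$. The length of ${\bf n}$ may now fluctuate, so the three-component Gaussian field with fixed $\Lambda\xi$ is included. We will show that for large enough $\lambda$
\begin{equation}
\bar\gamma^{av}\ge c\,\gamma_0\lambda ,
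\label{grow}
\end{equation}
where $c>0$ depends only on the family.

We need an upper and a lower bound on $\gamma_\epsilon^{av}$. For the first, take as a trial function the free-fermion solution of Eq.~(\ref{norm}) with $\epsilon$ replaced by $\Delta$. It is not random and has $\|B\|^2=\Delta/2$. Its residual, $(\epsilon-\Delta)B+i\Delta[\tau_x\hat n,B]$, has norm at most $(3\Delta-\epsilon)\|B\|$ when $\epsilon\le\Delta$. Hence $\|F\|\le3\Delta\|B\|/\epsilon$, and
\begin{equation}
\gamma_\epsilon^{av}\le9\gamma_0\Delta/\epsilon\qquad(\epsilon\le\Delta).
\label{avup}
\end{equation}

For the lower bound we use $(J,V)=((\epsilon-{\cal D})J,F)$ with the test function
\[
J({\bf r},p)=e^{i{\bf q}\cdot{\bf r}}({\bf n}\cdot{\bf e})\,\frac{\Delta^3(p\tau_z+\Delta\tau_x\hat n)}{(p^2+\Delta^2{\bf n}^2+\Delta^2)^2}.
\]
Integration over $p$ gives $(J,V)=(\Delta^2/2N)\langle{\bf n}^2(1+{\bf n}^2)^{-3/2}\rangle$.

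The matrix $J$ commutes with $p\tau_z+\Delta\tau_x\hat n$ at each point. Thus ${\cal D}J$ contains only first derivatives of $J$ and the term $i\Delta J(x,x')\tau_x[\hat n(x)-\hat n(x')]$. Uniformly in ${\bf n}$, both $J$ and $\partial J/\partial{\bf n}$ are bounded by $C\Delta^2/(p^2+\Delta^2)$, and the kernel of $J$ is bounded by $C\Delta e^{-\Delta|x-x'|/2}$. At $Y=0$ it follows that $\|(\epsilon-{\cal D})J\|\le C\Delta^{1/2}(\epsilon+|X|+\kappa)$. For $\epsilon^2=X^2+\mu^2$, the Schwarz inequality then gives
\begin{equation}
\gamma_\epsilon^{av}\ge c_1\gamma_0\Delta/\epsilon ,
\label{avlow}
\end{equation}
with a constant $0<c_1\le1$ that depends only on the family.

We now use Eq.~(\ref{sand}) with $m^2=18/c_1$, keeping only $|X|<\mu$. For $\Delta\ge\sqrt2m\mu$, Eqs.~(\ref{avup}) and (\ref{avlow}) give $\gamma^{av}_\epsilon-\gamma^{av}_{m\epsilon}/m\ge c_1\gamma_0\Delta/2\epsilon$, and Eq.~(\ref{grow}) follows.

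The physical reason is that a change in the size of the gap shifts the quasiparticle energies. No Ward identity suppresses this vertex, and a quasiparticle samples it coherently over a distance $\xi$. SPS worked at $q=0$ with a lattice dispersion and a factorized spectrum, so Eq.~(\ref{grow}) does not test their numbers directly. It does show that in the hot-spot model with a single-scale Gaussian field, the exact averaged bubble moves $T_1T/T_{2G}^2$ in the direction opposite to experiment.

\section{Summary}
\label{sec:sum}

We have derived the crossover at $T_{cr}$ in the quasi-static spin-fermion model. For a moment of fixed length, Eq.~(\ref{main}) controls the full transverse polarization at all couplings. For a field with a single length scale it implies that the NMR damping changes from a constant to $1/\xi$ at $\xi\sim v/\Delta$. The coefficient is given by Eqs.~(\ref{Phi}) and (\ref{coef}) for any $N$, and explicitly by Eqs.~(\ref{closed}) and (\ref{gQ}) at $N=\infty$. If $\Delta$ is constant and $\xi^{-1}$ is linear in $T$, the damping at large $\lambda$ is linear in $T$, as CPS conjectured.

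The treatment has limits. The temperature dependence of $\xi$, $\Delta$, $\alpha$ and the cutoff remains an input. At $N=3$ the passage from the bubble to the susceptibility neglects mode coupling. At intermediate coupling the NMR damping is determined only up to constant factors. We have also not addressed the resistivity or the crossover at $T_*$. In the scenario of CPS the latter involves the loss of pieces of the Fermi surface, which a linear dispersion cannot describe.

Finally, the results suggest a test of the precursor scenario. Below $T_{cr}$ the damping should depend on momentum. By Eqs.~(\ref{sdw}) and (\ref{main}), at a momentum resolution of a few times $\kappa/v$, it should grow linearly with the distance from ${\bf Q}$ for $1/\xi\ll q\ll\Delta/v$ and return to $\gamma_0$ for $q\gg\Delta/v$. A damping that is simply rescaled by $1/\xi$ at all momenta would not show this behavior.

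\section*{References}

\begin{itemize}
\item G. Aeppli, T. E. Mason, S. M. Hayden, H. A. Mook and J. Kulda, Science {\bf 278}, 1432 (1997).
\item L. Balents, M. P. A. Fisher and M. R. Zirnbauer, Nucl. Phys. B {\bf 483}, 601 (1997).
\item L. Bartosch and P. Kopietz, Eur. Phys. J. B {\bf 17}, 555 (2000).
\item V. Barzykin and D. Pines, Phys. Rev. B {\bf 52}, 13585 (1995).
\item P. M. Bonetti and W. Metzner, Phys. Rev. B {\bf 105}, 134426 (2022).
\item J. T. Chalker and A. Dohmen, Phys. Rev. Lett. {\bf 75}, 4496 (1995).
\item A. V. Chubukov, D. Pines and B. P. Stojkovi\'c, J. Phys.: Condens. Matter {\bf 8}, 10017 (1996).
\item N. J. Curro, T. Imai, C. P. Slichter and B. Dabrowski, Phys. Rev. B {\bf 56}, 877 (1997).
\item P. Forni et al, arXiv:2509.07826 (2025).
\item A. A. Katanin, A. P. Kampf and V. Yu. Irkhin, Phys. Rev. B {\bf 71}, 085105 (2005).
\item E. K. Kokkinis and A. V. Chubukov, arXiv:2505.11727 (2025).
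\item E. Z. Kuchinskii and M. V. Sadovskii, JETP {\bf 88}, 968 (1999).
\item P. Monthoux and D. Pines, Phys. Rev. B {\bf 50}, 16015 (1994).
\item S. Sachdev, A. V. Chubukov and A. Sokol, Phys. Rev. B {\bf 51}, 14874 (1995).
\item M. V. Sadovskii, Sov. Phys. JETP {\bf 50}, 989 (1979).
\item A. Schlief, P. Lunts and S.-S. Lee, Phys. Rev. X {\bf 7}, 021010 (2017).
\item J. Schmalian, arXiv:cond-mat/9810041 (1998).
\item J. Schmalian, D. Pines and B. Stojkovi\'c, Phys. Rev. Lett. {\bf 80}, 3839 (1998); Phys. Rev. B {\bf 60}, 667 (1999).
\item J. R. Schrieffer, J. Low Temp. Phys. {\bf 99}, 397 (1995).
\item T. A. Sedrakyan and A. V. Chubukov, Phys. Rev. B {\bf 81}, 174536 (2010).
\item B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. {\bf 61}, 467 (1988).
\item O. Tchernyshyov, Phys. Rev. B {\bf 59}, 1358 (1999).
\item I. Vekhter and A. V. Chubukov, Phys. Rev. Lett. {\bf 93}, 016405 (2004).
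\end{itemize}

\end{document}
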